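\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\cU{\mathcal U}
\def\cH{\mathcal H}
\def\PG{{\rm PG}}
\def\AG{{\rm AG}}
\def\GF{{\rm GF}}
\def\PGL{{\rm PGL}}
\def\PSL{{\rm PSL}}
\def\PGU{{\rm PGU}}
\def\PSU{{\rm PSU}}
\def\SL{{\rm SL}}
\def\GL{{\rm GL}}
\def\Tr{{\rm Tr}}

\title{Unitals of $\PG(2,q^2)$ with many projectivities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Several theorems recognise the Buekenhout--Metz unitals of $\PG(2,q^2)$ from a
group of projectivities of prescribed structure. We show that the order of the
group is enough. For $q\ge 8$, a unital is stabilised by at least $q^3$
projectivities if and only if it is an orthogonal Buekenhout--Metz unital. If
the group fixes a point of the unital, the same holds for every $q>2$. In
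particular, the complement of order $q-1$ can be dropped from the
characterisation of Ebert and Wantz. For $q$ even, a $2$-group of order greater
than $q^{5/2}$ already forces an ovoidal Buekenhout--Metz unital.
\end{abstract}

\section{Introduction}

An algebraic curve can sometimes be recognised by counting its automorphisms.
Stichtenoth \cite{st} proved that a curve of genus $g\ge2$ with at least $16g^4$
automorphisms is a Hermitian curve. No assumption is needed on the structure of
the group or on its action. Here we look for a result of this kind for unitals.

Let $q=p^h>2$, with $p$ prime, and put $K=\GF(q^2)$ and $F=\GF(q)$. A set $\cU$
of $q^3+1$ points of $\PG(2,q^2)$ is a {\em unital} if every line is either a
{\em tangent}, with one point in $\cU$, or a {\em secant}, with $q+1$ points in
$\cU$. A point lies on one tangent if it belongs to $\cU$, and on $q+1$ tangents
otherwise. The tangents form a unital of the dual plane.

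The known unitals of $\PG(2,q^2)$ come from the construction of Buekenhout
\cite{b} and Metz \cite{m}, which has the following affine description. Let
$P$ be the point at infinity of the vertical lines of $\AG(2,q^2)$, and let
$\tau:K\to F$ be a non-zero $F$-linear map. Let $\varphi:K\to F$ be a function
whose graph in $K\times F=\AG(3,q)$, together with the vertical point at
infinity, is an ovoid of $\PG(3,q)$. Then
\begin{equation}\label{eq_bm}
\{(x,y):\tau(y)=\varphi(x)\}\cup\{P\}
\end{equation}
is a unital. Its images under projectivities are the {\em ovoidal
Buekenhout--Metz unitals}. They are called {\em orthogonal} when the ovoid is an
elliptic quadric, as it always is for $q$ odd by the theorem of Barlotti and
Panella \cite{ba,pa}. The Hermitian curves are orthogonal Buekenhout--Metz
unitals. Every orthogonal Buekenhout--Metz unital is stabilised by a group of
projectivities of order $q^3(q-1)$ which fixes a point; see \cite{be}.

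Converses of the last statement have a long history. After work of Abatangelo
and Larato \cite{al1,al2}, Ebert and Wantz \cite{ew} characterised these unitals
by a semidirect product of a group of order $q^3$ with a group of order $q-1$.
Donati and Durante \cite{dd1} showed that a unital is ovoidal Buekenhout--Metz
if it admits $q$ elations with a common centre $A$, together with a group fixing
$A$ and a second point of the unital whose order divides $q-1$ and exceeds
$2(\sqrt q-1)$. In \cite{dd2} they characterised the Buekenhout--Metz unitals
containing conics by an elementary abelian group of order $q^2$ without
non-trivial elations. Cossidente, Ebert and Korchm\'aros \cite{cek}
characterised the Hermitian curves by a group of order $6(q+1)^2$ fixing no
point or line. Each of these results prescribes the structure or the action of
the group. This suggests a question:

{\em Are the orthogonal Buekenhout--Metz unitals characterised by the order of
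their group alone?}

They are, and the threshold lies below $q^3(q-1)$.

\begin{theorem}\label{th_main}
Let $\cU$ be a unital of $\PG(2,q^2)$, stabilised by a group $G$ of
projectivities with $|G|\ge q^3$. Suppose that $q\ge8$, or that $G$ fixes a point
of $\cU$. Then $\cU$ is an orthogonal Buekenhout--Metz unital.
\end{theorem}

A $p$-group always fixes a point of $\cU$. So for every $q>2$ a group of order
$q^3$ suffices on its own, without the group of order $q-1$ required in
\cite{ew}. For $p$-groups the order can usually be lowered further.

\begin{theorem}\label{th_p}
Let $\cU$ be a unital of $\PG(2,q^2)$, stabilised by a $p$-group $S$ of
projectivities with $|S|>q^{5/2}$. If $q$ is odd, suppose that $S$ is not
abelian. Then $\cU$ is an ovoidal Buekenhout--Metz unital.
\end{theorem}

The bound in Theorem \ref{th_main} cannot be replaced by $q^2$, since the
Buekenhout--Tits unitals are not orthogonal and are stabilised by $q^2$
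projectivities \cite{e}. We do not determine the best possible bound, and we do
not settle whether every unital of $\PG(2,q^2)$ is of Buekenhout--Metz type.

\section{Proof of Theorems \ref{th_main} and \ref{th_p}}

By an {\em $F$-line} we mean a one-dimensional $F$-subspace of $K$. When a group
fixes a point $P$ of $\cU$, we take the tangent at $P$ as the line at infinity
and $P$ as the point at infinity of the vertical lines. Every vertical line is
then a secant, so each of the sets
\[
U_x=\{y\in K:(x,y)\in\cU\},\qquad x\in K,
\]
has $q$ elements. Every other parallel class contains $q$ affine tangents.

Let $S$ be a $p$-group of projectivities stabilising $\cU$. As
$|\cU|\equiv1\pmod p$, it fixes a point $P$ of $\cU$. Its elements have the form
\[
[a,m,b]:(x,y)\mapsto(x+a,\ y+mx+b),
\]
and they multiply according to
\begin{equation}\label{eq_mult}
[a,m,b]\,[a',m',b']=[a+a',\ m+m',\ b+b'+ma'].
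\end{equation}

\begin{lemma}\label{lem_am}
If $[a,m,b]$ stabilises $\cU$, then $a=0$ if and only if $m=0$.
\end{lemma}
\begin{proof}
Suppose that $a=0\ne m$. The map fixes the vertical line $mx+b=0$ pointwise, so
it fixes the tangent at an affine point of $\cU$ on this line. That tangent is
not vertical, whereas the map adds $m$ to every slope. This is a contradiction.

Suppose that $m=0\ne a$. The map is a translation fixing every line of slope
$b/a$. It therefore fixes the point of contact of an affine tangent with this
slope. But a non-trivial translation fixes no affine point.
\end{proof}

An element with $a\ne0\ne m$ fixes no point other than $P$. Hence {\em every
non-trivial elation stabilising $\cU$ has its centre in $\cU$, and its axis is
the tangent at the centre.}

Let $X$ be the additive group of the first parameters $a$ of the elements of
$S$, and let $Z=\{b:[0,0,b]\in S\}$. By Lemma \ref{lem_am}, the second parameter
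is $m=M(a)$ for an injective additive map $M:X\to K$. Each $U_x$ is a union of
cosets of $Z$, so
\begin{equation}\label{eq_ord}
|S|=|X|\,|Z|,\qquad |Z|\le q.
\end{equation}
Taking commutators in (\ref{eq_mult}) gives
\begin{equation}\label{eq_comm}
M(a)a'-M(a')a\in Z\qquad\text{for all }a,a'\in X.
\end{equation}
Moreover, $S$ is abelian if and only if $M(a)=\mu a$ for a constant $\mu\neq0$.
In that case, if $q$ is even, the square of $[a,\mu a,b]$ is $[0,0,\mu a^2]$.
Thus
\begin{equation}\label{eq_even}
|X|\le|Z|\le q\qquad\text{if $S$ is abelian and $q$ is even.}
\end{equation}

The next lemma is a special case of the characterisation by Baer secants in
\cite{cop,qc}. We give a direct proof, since we shall need the function
$\varphi$.

\begin{lemma}\label{lem_cone}
If every $U_x$ is a coset of the same $F$-line $Z$, then $\cU$ is an ovoidal
Buekenhout--Metz unital. More precisely, it has the form {\rm(\ref{eq_bm})} with
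$\ker\tau=Z$.
\end{lemma}
\begin{proof}
Let $\tau:K\to F$ be $F$-linear with kernel $Z$, and let $\varphi(x)$ be its
value on $U_x$. Fix $u\ne v$ in $K$, and consider the $q^2$ lines joining a point
of $\cU$ with abscissa $u$ to one with abscissa $v$. For $r\in K\setminus\{0,1\}$,
let $n_r$ be the number of these lines that contain a point of $\cU$ with
abscissa $(1-r)u+rv$. Each line has $q-1$ further points in $\cU$, all of them
affine. Hence $\sum_r n_r=q^2(q-1)$.

If $r\notin F$, the map $(y,y')\mapsto(1-r)y+ry'$ is a bijection from
$U_u\times U_v$ to $K$, and so $n_r=q$. These $q^2-q$ values of $r$ account for
the whole sum. Therefore $n_r=0$ for $r\in F\setminus\{0,1\}$, that is,
\[
\varphi((1-r)u+rv)\ne(1-r)\varphi(u)+r\varphi(v).
\]
So no three points of the graph of $\varphi$ are collinear. Adding the vertical
point at infinity gives a cap of size $q^2+1$ in $\PG(3,q)$, which is an ovoid.
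\end{proof}

To find the $F$-line we use the linear analogue of Kneser's addition theorem.

\begin{theorem}\label{th_hlx}{\rm\cite{hlx}}
Let $X_1$ and $X_2$ be non-zero additive subgroups of $K$. Let $Y$ be the
additive group generated by the products $x_1x_2$, with $x_i\in X_i$, and let
$E$ be the subfield $\{c\in K:cY\subseteq Y\}$. Then
$|Y|\,|E|\ge|X_1|\,|X_2|$.
\end{theorem}

\begin{lemma}\label{lem_kn}
If $S$ is not abelian and $|X|>q^{3/2}$, then $Z$ is an $F$-line.
\end{lemma}
\begin{proof}
Choose $a_0\in X\setminus\{0\}$, and put $\mu=M(a_0)/a_0$ and $N(a)=M(a)-\mu a$.
Let $X_1$ be the kernel and $X_2$ the image of $N$ on $X$. Then $a_0\in X_1$, and
$X_2\ne0$ because $S$ is not abelian. Also $|X_1|\,|X_2|=|X|$. For $a\in X$ and
$a'\in X_1$, (\ref{eq_comm}) reads $a'N(a)\in Z$. In the notation of Theorem
\ref{th_hlx} we thus have $Y\subseteq Z$ and
\[
|Y|\le q,\qquad |Y|\,|E|>q^{3/2}.
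\]
Since $Y$ is a non-zero vector space over $E$, it follows that
$q^{1/2}<|E|\le q$. As $E$ is a subfield of $K$, its order is $q^{2/3}$ or $q$.
If $|E|=q^{2/3}$, then $|Y|\le q$ forces $|Y|=|E|$, and $|Y|\,|E|=q^{4/3}$ is too
small. Hence $E=F$, and $Y=Z$ is an $F$-line.
\end{proof}

Theorem \ref{th_p} follows. Indeed, $|X|>q^{3/2}$ by (\ref{eq_ord}), and $S$ is
not abelian, by hypothesis or by (\ref{eq_even}). So Lemmas \ref{lem_kn} and
\ref{lem_cone} apply.

For $q$ even we must also identify the ovoid. The tool is Payne's classification
of translation ovals.

\begin{theorem}\label{th_payne}{\rm\cite{p}}
Let $q=2^h$, and let $f:F\to F$ be an additive map whose graph has no three
collinear points. Then $f(t)=c_0t+ct^{2^k}$, with $c\ne0$, $1\le k<h$ and
$\gcd(k,h)=1$.
\end{theorem}

(In the usual form of the theorem, the value $c_0$ missed by $f(t)/t$ is
normalised to $0$.)

\begin{lemma}\label{lem_orth}
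If $X=K$ and $Z$ is an $F$-line, then $\cU$ is an orthogonal Buekenhout--Metz
unital.
\end{lemma}
\begin{proof}
By Lemma \ref{lem_cone} and the theorem of Barlotti and Panella, we may assume
that $q$ is even. Take the origin in $\cU$, so that $\varphi(0)=0$. If
$[a,M(a),b]\in S$, then $U_{x+a}=U_x+M(a)x+b$ for all $x$. Applying $\tau$, we get
\[
B(a,x):=\varphi(x+a)-\varphi(x)-\varphi(a)=\tau(M(a)x).
\]
The left side is symmetric and vanishes for $x=a$. The right side is $F$-linear
in $x$, and is not identically zero. So $B$ is a non-zero alternating
$F$-bilinear form on $K$.

Let $Q$ be a quadratic form over $F$ with polar form $B$. Then $\varphi-Q$ is
additive, so it equals $\sum_{i=0}^{h-1}\ell_i^{2^i}$ for some $F$-linear forms
$\ell_i$. Absorbing $\ell_1^2$ into $Q$, we have
\[
\varphi(ta)=t\,\ell_0(a)+t^2Q(a)+\sum_{i=2}^{h-1}t^{2^i}\ell_i(a)^{2^i},
\qquad t\in F.
\]
For $a\ne0$, this function of $t$ satisfies the hypothesis of Theorem
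\ref{th_payne}. Hence exactly one of $Q(a),\ell_2(a),\dots,\ell_{h-1}(a)$ is
non-zero. Now $Q$ vanishes on at most two of the $q+1$ $F$-lines of $K$, and a
non-zero linear form vanishes on only one. As $q+1>3$, we conclude that
$\ell_i=0$ for $i\ge2$, and then that $Q$ is anisotropic. Thus
$\varphi=Q+\ell_0$, and the ovoid is an elliptic quadric.
\end{proof}

In the abelian case the $F$-line is supplied by a theorem of Blokhuis.

\begin{theorem}\label{th_bl}{\rm\cite{bl}}
Let $q$ be odd, and let $A$ be a set of $q$ elements of $K$ whose non-zero
differences are all squares or all non-squares. Then $A$ is a coset of an
$F$-line.
\end{theorem}

Now let $G$ be as in Theorem \ref{th_main}. We distinguish four cases, according
to the configurations that $G$ fixes.

\medskip
{\bf Case 1.} {\em $G$ fixes a point $P$ of $\cU$.}

The elements of $G$ have the form $(x,y)\mapsto(tx+a,\ sy+mx+b)$. Let
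$T\le K^*$ be the image, and $S$ the kernel, of the homomorphism that takes such
an element to $t$.

We claim that $S$ is a $p$-group. Otherwise it contains an element of prime
order $d\ne p$, and this element has $a=0$ and $s\ne1$. It fixes one affine point
on each vertical line and permutes the others in cycles of length $d$. Since $d$
does not divide $q$, each of the fixed points is in $\cU$. But these $q^2$ points
lie on the line $(s-1)y+mx+b=0$, a contradiction. The argument also shows that
\begin{equation}\label{eq_pp}
\text{a group of order prime to $p$ which stabilises $\cU$ and $P$ embeds in $K^*$.}
\end{equation}

Let $\GF(r)$ be the subfield of $K$ generated by $T$. Conjugation in $G$ shows
that $TX=X$, so $X$ is a vector space over $\GF(r)$. If $X\ne K$, then
\[
|G|=|X|\,|Z|\,|T|\le\frac{q^2}{r}\cdot q\cdot(r-1)<q^3.
\]
Hence $X=K$. If $S$ is not abelian, Lemmas \ref{lem_kn} and \ref{lem_orth} give
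the result.

Let $S$ be abelian. (This situation is also addressed in \cite{dd2}; the argument
below does not depend on that paper.) By (\ref{eq_even}), $q$ is odd. Rescaling
$y$, we may assume that $M(a)=2a$. By (\ref{eq_mult}), the rule
\[
\theta(a)=b-a^2+Z,\qquad [a,2a,b]\in S,
\]
defines an additive map $\theta:K\to K/Z$, and
\begin{equation}\label{eq_theta}
U_x=x^2+\theta(x)+U_0 .
\end{equation}

Suppose first that $|Z|=q$, and take the origin in $\cU$, so that $U_0=Z$. Let
$\Tr$ be the absolute trace of $K$, let $\psi(x)=e^{2\pi i\Tr(x)/p}$, and let
$\chi$ be the quadratic character of $K$. The Gauss sum
$\gamma=\sum_x\psi(x^2)$ equals $q$ or $-q$. The group
$\Lambda=\{\lambda\in K:\Tr(\lambda Z)=0\}$ has order $q$. For
$\lambda\in\Lambda\setminus\{0\}$, we evaluate in two ways the sum $\Sigma$ of
$\psi(\lambda y)$ over the affine points $(x,y)$ of $\cU$.

We have $\Tr(\lambda\theta(x))=\Tr(cx)$ for some $c\in K$. So (\ref{eq_theta})
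gives
\[
\Sigma=q\sum_x\psi(\lambda x^2+cx)=q\,\chi(\lambda)\,\gamma\,
\psi\bigl(-c^2/(4\lambda)\bigr).
\]
On the other hand, the horizontal lines $y=b$ are secants, except for $q$
tangents. These are permuted by $Z$, so they correspond to a coset $b_0+Z$.
Therefore
\[
\Sigma=-q\sum_{b\in b_0+Z}\psi(\lambda b)=-q^2\psi(\lambda b_0).
\]
Since $-1$ is not a $p$-th root of unity, it follows that
$\chi(\lambda)\gamma=-q$. Thus $\chi$ is constant on $\Lambda\setminus\{0\}$. By
Theorem \ref{th_bl}, $\Lambda$ is an $F$-line. Then so is $Z$, and Lemma
\ref{lem_orth} applies.

Suppose next that $|Z|<q$. Then $|T|\ge q/|Z|>1$. Choose $g\in G$ of order $|T|$
whose image $t$ generates $T$. It fixes a vertical line. On this line it acts
either trivially, or with one affine fixed point and with all other cycles of the
same length $d>1$, prime to $p$. In both cases $g$ fixes an affine point of
$\cU$. A change of coordinates of the form $[a,m,b]$, which does not alter $M$,
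makes this point the origin and its tangent the line $y=0$. Then
$g(x,y)=(tx,sy)$ and
\begin{equation}\label{eq_conj}
g\,[a,2a,b]\,g^{-1}=[ta,\ 2sa/t,\ sb].
\end{equation}
Hence $s=t^2$.

If $|T|$ is odd, then $s$ also generates $T$. So $T$ acts semiregularly on
$U_0\setminus\{0\}$, which gives $T\le F^*$ and $\GF(r)\subseteq F$. Further,
$sZ=Z$, so $Z$ is a vector space over $\GF(r)$. Since $|Z|<q$ and $q$ is a power
of $r$, we get $|Z|\,|T|\le(q/r)(r-1)<q$, a contradiction.

So $|T|$ is even, and a power of $g$ is the map $(x,y)\mapsto(-x,y)$. Conjugating
by it, as in (\ref{eq_conj}), gives $\theta(-a)=\theta(a)$. Hence $\theta=0$. By
(\ref{eq_theta}), $\cU$ is the union of the conics $y=x^2+c$, with $c\in U_0$.
We finish as Durante and Siciliano do for a hyperosculating pencil in \cite{ds}.
Every line through $(0,c)$ other than $y=c$ contains a second point of the conic
$y=x^2+c$. So $y=c$ is a tangent to $\cU$, and it misses the other conics. Thus
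$c-c'$ is a non-square for all distinct $c,c'\in U_0$. By Theorem \ref{th_bl},
$U_0$ is a coset of an $F$-line. Lemma \ref{lem_cone} shows that $\cU$ is an
ovoidal Buekenhout--Metz unital, and it is orthogonal because $q$ is odd.

\medskip
In the remaining cases $q\ge8$ and $G$ fixes no point of $\cU$. We need one
observation on central collineations.

\begin{lemma}\label{lem_hom}
Let $O\notin\cU$. The central collineations with centre $O$ that stabilise $\cU$
form a cyclic group of homologies, of order dividing $q+1$. If this group is
non-trivial, its axis meets $\cU$ exactly in the points of contact of the
tangents through $O$.
\end{lemma}
\begin{proof}
The group contains no non-trivial elation, because $O\notin\cU$. So it embeds in
$K^*$, and it is generated by a homology. Suppose that it is non-trivial. It fixes
the $q+1$ tangents through $O$, hence their points of contact. These points lie
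on the axis, which therefore has no other point in $\cU$. The group then acts
semiregularly on the $q+1$ points of $\cU$ on any secant through $O$.
\end{proof}

{\bf Case 2.} {\em $G$ fixes a point or a line of $\PG(2,q^2)$.}

A fixed line cannot be a tangent. The dual of a Hermitian curve is a Hermitian
curve. So, passing to the dual unital if necessary, it suffices to show that
$\cU$ is Hermitian when $G$ fixes a point $O\notin\cU$.

Let $N$ be the kernel and $H\le\PGL(2,q^2)$ the image of the action of $G$ on the
pencil at $O$. The group $H$ preserves the set $\Omega$ of the $q+1$ tangents
through $O$, and it fixes none of them. By Lemma \ref{lem_hom},
\[
|H|\ge q^3/(q+1)>q(q-1).
\]
An element of $H$ is determined by the images of three lines of $\Omega$. So
$|H|\le q^3-q$, and consequently $N\ne1$.

We go through Dickson's list \cite{d} of the subgroups of $\PGL(2,q^2)$.
\begin{enumerate}
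\item[(i)] {\em $H$ has a cyclic subgroup of order prime to $p$ and index at most
$2$.} This subgroup is semiregular on all but at most two lines of $\Omega$. So
$|H|\le2(q+1)$, which is too small.
\item[(ii)] {\em $H$ has a non-trivial normal $p$-subgroup.} This subgroup fixes
exactly one line through $O$, and that line is in $\Omega$ because
$|\Omega|\equiv1\pmod p$. Then $H$ fixes a tangent, which is excluded.
\item[(iii)] {\em $p$ is odd and $H$ is $A_4$, $S_4$ or $A_5$.} Here $q\ge9$, so
$|H|>72$, which is impossible.
\item[(iv)] {\em $H$ is conjugate to $\PSL(2,r)$ or $\PGL(2,r)$, for a subfield
$\GF(r)$ of $K$.}
\end{enumerate}

So (iv) holds. The $r+1$ lines fixed by the Sylow $p$-subgroups of $H$ belong to
$\Omega$. Any other orbit of $H$ on the pencil is regular, except possibly for one
orbit of length $r^2-r$. A regular orbit is too long to lie in $\Omega$. Hence
$q=r$ or $q=r^2$. In the second case $|H|\le r^3-r<q(q-1)$, so $q=r$.

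The group $G$ fixes the axis of its normal subgroup $N$. Take this axis as the
line at infinity and $O$ as the origin, so that $G\le\GL(2,q^2)$. Choose the
coordinates so that $H\ge\PSL(2,q)$ and $\Omega$ consists of the lines through
$O$ defined over $F$. Then $G$ contains a scalar multiple of each element of
$\SL(2,q)$. Taking commutators, we see that $G\ge\SL(2,q)$.

By Lemma \ref{lem_hom}, the points at infinity of $\cU$ are those of the lines of
$\Omega$. The other $q^3-q$ points $(x,y)$ of $\cU$ lie on no line of $\Omega$, so
$x$ and $y$ are linearly independent over $F$. The group $\SL(2,q)$, of order
$q^3-q$, acts semiregularly on such points and preserves $xy^q-x^qy$. Thus the
affine points of $\cU$ form one orbit, on which $xy^q-x^qy$ is a constant
$c\ne0$ with $c^q=-c$. Hence $\cU$ is the Hermitian curve
$xy^q-x^qy=cz^{q+1}$.

\medskip
{\bf Case 3.} {\em $G$ fixes no point or line of $\PG(2,q^2)$, but it fixes a
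point, a line or a triangle over the algebraic closure $\overline K$.}

If the preimage of $G$ in $\GL(3,q^2)$ is irreducible but not absolutely
irreducible, it lies in the multiplicative group of a cubic extension of $K$. So
in every instance $G$ has a subgroup $D$ of index at most $6$ that is
diagonalisable over $\overline K$. We claim that $|D|\le(q+1)^2$.

The matrices representing $D$ generate a commutative semisimple $K$-algebra.
Either this algebra is a cubic extension of $K$, or $D$ fixes a point $O$ of
$\PG(2,q^2)$. In the first case $D$ is semiregular on points, so $|D|$ divides
\[
\gcd(q^4+q^2+1,\ q^3+1)=q^2-q+1.
\]
In the second case, if $O\in\cU$, then $|D|\le q^2-1$ by (\ref{eq_pp}). If
$O\notin\cU$, then $D$ induces on the pencil at $O$ a cyclic group of order prime
to $p$. This group has order at most $q+1$, as in (i) above, and the kernel has
order at most $q+1$ by Lemma \ref{lem_hom}. This proves the claim.

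Hence $|G|\le6(q+1)^2$, which is less than $q^3$ for $q\ge8$. So this case does
not occur.

\medskip
{\bf Case 4.} {\em $G$ fixes no point, line or triangle over $\overline K$.}

The possible groups were determined by Mitchell and Hartley.

\begin{theorem}\label{th_mh}{\rm\cite{ha,mi}}
Let $G$ be a finite subgroup of $\PGL(3,\overline K)$ that fixes no point, line
or triangle. Up to conjugacy, one of the following holds, where $r$ is a power of
$p$:
\begin{enumerate}
\item[\rm(a)] $|G|\le360$, or $p=5$ and $|G|\in\{720,2520\}$;
\item[\rm(b)] $\PSL(3,r)\le G\le\PGL(3,r)$;
\item[\rm(c)] $p$ is odd, and $G$ is $\PSL(2,r)$ or $\PGL(2,r)$ preserving an
irreducible conic;
\item[\rm(d)] $\PSU(3,r)\le G\le\PGU(3,r)$.
\end{enumerate}
\end{theorem}

The groups in (a) are too small, since $q^3\ge512$, and $q\ge25$ when $p=5$. The
groups in (b) contain elations with the same centre and different axes, contrary
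to the remark after Lemma \ref{lem_am}.

In (c) we have $|G|<r^3$, so $r>q$. Each of the $r+1$ Sylow $p$-subgroups fixes a
unique point, which must lie in $\cU$. These points form a subline over $\GF(r)$
of the conic. As they are defined over $K$, so are the conic and their
cross-ratios. Hence $\GF(r)\subseteq K$, and $r=q^2$. The orbits of $G$ on points
then have lengths $q^2+1$ and $q^2(q^2\pm1)/2$. No union of these has $q^3+1$
points.

In (d), the centres of the elations of $G$ form a Hermitian curve $\cH$ in a
subplane $\pi$ of order $r^2$, and their axes are the tangents to $\cH$ in $\pi$.
So $\cH\subseteq\cU$, and these axes are tangents to $\cU$. Every point of
$\pi\setminus\cH$ lies on $r+1$ of them. It follows that $\pi$ is a subplane of
$\PG(2,q^2)$, and that $\pi\cap\cU=\cH$. Thus $q$ is a power of $r$, and
$q^3\le|G|<r^8$ gives $q=r$ or $q=r^2$.

If $q=r^2$, then $\pi$ is a Baer subplane. Each point of $\cU\setminus\cH$ lies on
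exactly one line of $\pi$, and this line is one of the $r^2(r^2-r+1)$ secants to
$\cH$. Each such secant contains $q-r$ points of $\cU\setminus\cH$. Therefore
\[
|\cU|=r^3+1+r^2(r^2-r+1)(r^2-r)<r^6+1,
\]
a contradiction. Hence $q=r$ and $\cU=\cH$ is a Hermitian curve.

The four cases are exhaustive, so Theorem \ref{th_main} is proved.

\end{document}
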